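# Effective formulas for invariant functions – case of pseudoconvex Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find formulas for the Lempert function and the Kobayashi–Royden pseudometric of every pseudoconvex Reinhardt domain, and for the Green function and the Azukawa pseudometric of every such domain of irrational type. For finite intersections of elementary Reinhardt domains with integer exponents we decide which of these four functions and the Kobayashi pseudodistance always admit a finite formula. The first two do, and the other three do not.

## 0. Introduction

Pflug and Zwonek [PZ] computed the invariant functions of the elementary Reinhardt domains
$$D_\alpha=\{z\in\mathbb C^n:|z^\alpha|:=|z_1|^{\alpha_1}\cdots|z_n|^{\alpha_n}<1\},\qquad \alpha\in(0,\infty)^n .$$
Their formulas were later extended to exponents of either sign [Zw] and to the Sibony function [JP 3]. The paper [PZ] closes with the problem of finding formulas for the domains
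$$D_{\alpha^1}\cap\dots\cap D_{\alpha^k}\cap(R_1E\times\dots\times R_nE),\tag{1}$$
where $E$ is the unit disc. The closest result known to us is due to Zając [Za]. He described the complex geodesics of convex tubes and deduced a necessary form of extremal discs in bounded pseudoconvex complete Reinhardt domains, provided that $n=2$ or the logarithmic image is strictly convex.

We express the Lempert function and the Kobayashi–Royden pseudometric of an arbitrary pseudoconvex Reinhardt domain by extremal problems in finitely many variables. The proof combines the factorization of discs, used in [PZ] and [Za], with convex duality in the spirit of Royden and Wong. We then show that the problem of [PZ] has, in a precise sense, a negative answer for the Kobayashi pseudodistance, the Green function and the Azukawa pseudometric. Closed formulas for these functions survive in special cases, and we give two of them (Theorem 3 and Proposition 12).

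## 1. Definitions, notations and main results

Let $m(a,b)=|a-b|/|1-\bar ab|$. For a domain $D\subset\mathbb C^n$, the Lempert function and the Kobayashi–Royden pseudometric are
$$\tilde k_D^*(w,z)=\inf\{t\in[0,1):\exists\varphi\in\mathcal O(E,D),\ \varphi(0)=w,\ \varphi(t)=z\},$$
$$\kappa_D(w;X)=\inf\{t>0:\exists\varphi\in\mathcal O(E,D),\ \varphi(0)=w,\ t\varphi'(0)=X\}.$$
The Kobayashi pseudodistance $k_D$ is the largest pseudodistance not exceeding $\tanh^{-1}\tilde k_D^*$, and $k_D^*=\tanh k_D$. The Green function $g_D(w,\cdot)$ is the supremum of all $e^U$, where $U<0$ is plurisubharmonic and $U\le\log\|\cdot-w\|+O(1)$ near $w$. The Azukawa pseudometric is $A_D(w;X)=\limsup_{\lambda\to0}g_D(w,w+\lambda X)/|\lambda|$. For their basic properties see [JP 2].

We write $\langle a,b\rangle=\sum a_jb_j$. Products and exponentials of vectors are taken coordinatewise, and $\sigma$ is the normalized arc length on $\partial E$. For a point $w$ we put $J=\{j:w_j=0\}$.

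We first recall the known formulas, omitting their infinitesimal versions.

**Theorem 1** (see [PZ]). *Let $D=D_\alpha$, $a=\min\alpha_j$ and $w,z\in D$. If $J\ne\emptyset$, then $\tilde k_D^*(w,z)=g_D(w,z)=|z^\alpha|^{1/\sum_{j\in J}\alpha_j}$. Now let $w,z\in\mathbb C_*^n$. If the $\alpha_j$ are relatively prime integers, then*
$$\tilde k_D^*=k_D^*=\min m\big((w^\alpha)^{1/a},(z^\alpha)^{1/a}\big),\qquad g_D=m(w^\alpha,z^\alpha),$$
*the minimum being taken over all roots. If $\alpha\notin\mathbb R\cdot\mathbb Z^n$, then $\tilde k_D^*=k_D^*=m(|w^\alpha|^{1/a},|z^\alpha|^{1/a})$ and $g_D=0$.*

From now on $D$ is a pseudoconvex Reinhardt domain. Put
$$\Omega=\{x\in\mathbb R^n:e^x\in D\},\qquad I=\{j:D\cap\{z_j=0\}\neq\emptyset\}.$$
The set $\Omega$ is convex, and $D$ is mapped into itself when a coordinate $z_j$, $j\in I$, is multiplied by a number from $\bar E$ (see [JP 1]). For $x\in\Omega$, $t\in[0,1)$, $b\in\mathbb R^n$ and $c,Y\in\mathbb C^n$ define
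$$h_x(\nu)=\sup_{y\in\Omega}\langle\nu,y-x\rangle,\qquad H_t(x;b,c)=\int_{\partial E}h_x\Big(b+2\operatorname{Re}\frac c{\zeta-t}\Big)\,d\sigma(\zeta),$$
$$N_t(x;Y)=\sup_{(b,c)\ne0}\frac{\operatorname{Re}\langle c,Y\rangle}{H_t(x;b,c)} .$$
A quotient with infinite denominator is $0$. For $w\in D$ let
$$\Omega_w=\{x\in\Omega:\ e^{x_j}>|w_j|\text{ for }j\in I,\ \ e^{x_j}=|w_j|\text{ for }j\notin I\}.$$

**Theorem 2.** *Let $D$ be any pseudoconvex Reinhardt domain, $w,z\in D$ and $X\in\mathbb C^n$. Then*
$$\kappa_D(w;X)=\inf_{x\in\Omega_w}\ \sup_{0\ne(b,q)\in\mathbb R^n\times\mathbb C^n}\frac{\operatorname{Re}\langle q,X\rangle}{\sum_j|q_j|\big(e^{x_j}-|w_j|^2e^{-x_j}\big)+H_0(x;b,qw)} .$$
*Moreover, $\tilde k_D^*(w,z)$ is the infimum of those $t\in(0,1)$ for which there are $x\in\Omega_w$ and $Y\in\mathbb C^n$ such that*
$$N_t(x;Y)<t,\qquad z_j=w_je^{Y_j}\quad(j\notin I),$$
$$|w_j-z_je^{-Y_j}|<t\,\big|e^{x_j}-\bar w_jz_je^{-x_j-Y_j}\big|\quad(j\in I).$$

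No boundedness, completeness or smoothness is assumed, and the points may lie on the axes.

We call $D$ *polyhedral* if $\Omega=\{x:\langle\alpha^i,x\rangle<\beta_i,\ i=1,\dots,k\}$ for some $\alpha^i\in\mathbb R^n$ and $\beta_i\in\mathbb R$. The domains (1) are polyhedral. For polyhedral domains the integral $H_t$ is elementary (see Section 3). If the $\alpha^i$ are linearly independent, then by Lemma 6 below the condition $N_t(x;Y)<t$ simply reads
$$|\langle\alpha^i,Y\rangle|<t\,|2\beta_i-\langle\alpha^i,2x+Y\rangle|,\qquad i=1,\dots,k.$$

Let $L$ be the largest linear subspace with $\Omega+L=\Omega$. We say that $D$ is of *irrational type* if $L^\perp\cap\mathbb Z^n=\{0\}$. For $D_\alpha$ this means $\alpha\notin\mathbb R\cdot\mathbb Z^n$. An intersection of $k<n$ elementary domains is of irrational type for almost every choice of exponents. Write $z=(z',z'')$, where $z'$ collects the coordinates with indices in $J$.

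**Theorem 3.** *If $D$ is of irrational type, then*
$$g_D(w,z)=\inf\{s>0:(z'/s,z'')\in D\},\qquad A_D(w;X)=\inf\{s>0:(X'/s,w'')\in D\}.$$
*In particular, both functions vanish if $J=\emptyset$.*

To prove that a formula does not exist, one has to say what a formula is. An expansion of the real field is *o-minimal* if every definable subset of $\mathbb R$ is a finite union of points and intervals. Definable functions are closed under arithmetic, composition, distinction of cases and solving equations. They are also closed under suprema, infima and limits over finitely many real variables. We use the following facts.

- The structure $\mathbb R_{\rm an,exp}$, generated by $\exp$ and the restrictions of real analytic functions to compact boxes, is o-minimal [DMM].
- Every o-minimal structure remains o-minimal when $\exp$ is added [S].
- A definable function of one variable is differentiable outside a finite set [Dr].

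By a *finite formula* we mean a function definable in some o-minimal structure. For each $\alpha$, all the formulas of [PZ] are finite. Infinite series and infima over curves are, in general, not.

**Theorem 4.** *(a) For polyhedral domains with given $I$ and $\alpha^1,\dots,\alpha^k$, the pseudometric $\kappa_D(w;X)$ is definable in $\mathbb R_{\rm an,exp}$ as a function of $(\beta,w,X)$. If all $\alpha^i\in\mathbb Z^n$, then so is $\tilde k_D^*(w,z)$ as a function of $(\beta,w,z)$.*

*(b) Let*
$$G=D_{(1,1,1,3)}\cap D_{(5,3,1,11)}\cap D_{(1,5,3,11)}\cap D_{(3,1,5,11)}\cap\big((\tfrac94E)^3\times\tfrac23E\big),$$
*and let $B\subset G$ be any ball centered at $0$. Then $k_G^*|_{B\times B}$ is not definable in any o-minimal structure.*

*(c) Let $G'=D_{(2,1)}\cap D_{(2,3)}$. Neither $g_{G'}$ nor $A_{G'}$ is definable in any o-minimal structure. The same holds for $\{|z_1|^4<|z_2|<1\}$, and for the domains $G'\cap(RE)^2$ when $R$ is one of the variables.*

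## 2. Auxiliary results

Let $\mathcal F(x)$ be the set of $f\in\mathcal O(E,\mathbb C^n)$ with $f(0)=x$ and $\operatorname{Re}f(E)\subset\subset\Omega$. Call a Borel map $u:\partial E\to\mathbb R^n$ *admissible* if $u(\partial E)\subset\subset\Omega$. Since $\Omega$ is convex, the Schwarz integral
$$f(\lambda)=\int\frac{\zeta+\lambda}{\zeta-\lambda}\,u(\zeta)\,d\sigma(\zeta)\tag{2}$$
maps the admissible $u$ with $\int u\,d\sigma=x$ onto $\mathcal F(x)$.

**Lemma 5.** *Let $\varphi\in\mathcal O(\bar E,D)$ and $w=\varphi(0)$. Then $\varphi=Be^f$, where $f\in\mathcal F(x)$ for some $x\in\Omega_w$, $\sup_E|B_j|<1$ for $j\in I$, and $B_j$ is a unimodular constant for $j\notin I$.*

*Proof.* On $\partial E$ put $u_j=\frac12\log(|\varphi_j|^2+\varepsilon)$ for $j\in I$, and $u_j=\log|\varphi_j|$ for $j\notin I$. As $\varphi(\bar E)$ is compact in $D$, the map $u$ is admissible for small $\varepsilon>0$. Define $f$ by (2), put $B=\varphi e^{-f}$, and apply the maximum principle. ∎

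Conversely, $Be^f$ maps $E$ into $D$ whenever $f\in\mathcal F(x)$, $B_j\in\mathcal O(E,E)$ for $j\in I$, and the other $B_j$ are unimodular constants.

**Lemma 6.** *The set*
$$\mathcal C_t(x)=\Big\{\Big(\int u\,d\sigma-x,\ \int\frac{2u}{\zeta-t}\,d\sigma\Big):u\text{ admissible}\Big\}\subset\mathbb R^n\times\mathbb C^n$$
*is an open convex neighborhood of $0$ with support function $H_t(x;\cdot,\cdot)$. The following conditions are equivalent:*

1. *$N_t(x;Y)<1$;*
2. *$(0,Y)\in\mathcal C_t(x)$;*
3. *some $f\in\mathcal F(x)$ satisfies $f(t)=x+tY$ (for $t=0$: $f'(0)=Y$).*

*Proof.* Convexity is clear, and $u\equiv x$ gives the point $0$ because $\int(\zeta-t)^{-1}d\sigma=0$. The functions $1$, $\operatorname{Re}(\zeta-t)^{-1}$, $\operatorname{Im}(\zeta-t)^{-1}$ are linearly independent. Adding small combinations of them to the components of $u$ shows that $\mathcal C_t(x)$ is open.

Let $\nu=b+2\operatorname{Re}\frac c{\zeta-t}$. At the point given by $u$, the functional $(b,c)$ takes the value $\int\langle\nu,u-x\rangle\,d\sigma\le H_t(x;b,c)$. Choose a dense sequence $y^1=x,y^2,\dots$ in $\Omega$, and let $u(\zeta)$ maximize $\langle\nu(\zeta),\cdot\rangle$ among $y^1,\dots,y^N$. By monotone convergence the values tend to $H_t(x;b,c)$ as $N\to\infty$. So $H_t$ is the support function.

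By the bipolar theorem, $N_t(x;Y)$ is the Minkowski functional of $\mathcal C_t(x)$ at $(0,Y)$. This gives the equivalence of 1 and 2. The equivalence of 2 and 3 follows from (2). ∎

The next lemma bounds the number of turns that a disc needs to make around the axes.

**Lemma 7.** *Let $D$ be polyhedral with all $\alpha^i\in\mathbb Z^n$. There is a constant $C$, depending only on the $\alpha^i$, with the following property. If $N_t(x;Y)<t$, then $N_t(x;\tilde Y)<t$ for some $\tilde Y\in Y+2\pi i\mathbb Z^n$ with $\|\operatorname{Im}\tilde Y\|\le C$.*

*Proof.* The hyperplanes $\langle\alpha^i,y\rangle=0$ and $y_j=0$ cut $\mathbb R^n$ into pointed rational cones. Let $v^1,\dots,v^N\in\mathbb Z^n$ generate their edges. After triangulating the cones we can write $y=\sum\lambda_l(y)v^l$ with continuous $\lambda_l\ge0$, using only edges of one cone containing $y$. Then
$$\sum_l\lambda_l(y)\,|\langle\alpha^i,v^l\rangle|=|\langle\alpha^i,y\rangle| .\tag{3}$$

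By Lemma 6 there is an admissible $u$ with $x=\int u\,d\sigma$ and $Y=\int\frac{2tu}{\zeta-t}\,d\sigma$. Split $u=u_++u_-$ into its even and odd parts under $\zeta\mapsto\bar\zeta$. Then $x$ and $\operatorname{Re}Y$ depend only on $u_+$, while
$$\operatorname{Im}Y=\sum_la_lv^l,\qquad a_l=2\int_{\operatorname{Im}\zeta>0}\lambda_l(u_-)\operatorname{Im}\frac{2t}{\zeta-t}\,d\sigma .$$
Choose $s_l\in[0,1]$ with $s_la_l\equiv a_l\pmod{2\pi}$ and $|s_la_l|<2\pi$. Replace $u_-$ by the odd map equal to $\sum s_l\lambda_l(u_-)v^l$ on the upper half circle. By (3), the new map $\tilde u$ satisfies
$$\langle\alpha^i,\tilde u(\zeta)\rangle\le\langle\alpha^i,u_+(\zeta)\rangle+|\langle\alpha^i,u_-(\zeta)\rangle|=\max\{\langle\alpha^i,u(\zeta)\rangle,\langle\alpha^i,u(\bar\zeta)\rangle\}.$$
It is also bounded, hence admissible. It yields $\tilde Y=\operatorname{Re}Y+i\sum s_la_lv^l$. ∎

## 3. The general case – Proof of Theorems 2 and 4(a)

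*Proof of the formula for $\tilde k_D^*$.* The inequality for $j\in I$ says that $z_je^{-x_j-Y_j}\in E$ and
$$m(w_je^{-x_j},z_je^{-x_j-Y_j})<t.$$
Suppose that $t,x,Y$ satisfy the conditions of the theorem. Then there are $B_j\in\mathcal O(E,E)$, $j\in I$, taking these two values at $0$ and $t$. Put $B_j=w_je^{-x_j}$ for $j\notin I$. Lemma 6 gives $f\in\mathcal F(x)$ with $f(t)=x+Y$. The disc $Be^f$ sends $0$ to $w$ and $t$ to $z$.

Conversely, let $\tilde k_D^*(w,z)<t<1$. There is $\varphi\in\mathcal O(\bar E,D)$ with $\varphi(0)=w$ and $\varphi(t)=z$. Factor it as in Lemma 5 and put $Y=f(t)-x$. The conditions follow from Lemma 6 and the Schwarz–Pick lemma. ∎

*Proof of the formula for $\kappa_D$.* For $x\in\Omega_w$ put $r_j=e^{x_j}-|w_j|^2e^{-x_j}$. If $\varphi=Be^f$ is as in Lemma 5, then the Schwarz–Pick lemma gives
$$\varphi'(0)=\xi+wY,\qquad |\xi_j|\le r_j,\quad Y=f'(0).\tag{4}$$
Conversely, every vector $\xi+wY$ with $|\xi_j|\le r_j$ and $(0,Y)\in\mathcal C_0(x)$ is the derivative at $0$ of a disc $Be^f$ in $D$ centered at $w$. Hence $\kappa_D(w;X)$ is the infimum over $x\in\Omega_w$ of the Minkowski functional at $(0,X)$ of the set
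$$\{(y,\xi+wY):(y,Y)\in\mathcal C_0(x),\ |\xi_j|\le r_j\}.$$
This set is convex. It is a neighborhood of $0$, since for every $j$ we have $r_j>0$ or $w_j\ne0$. Its support function at $(b,q)$ is $\sum|q_j|r_j+H_0(x;b,qw)$. The bipolar theorem finishes the proof. ∎

As an illustration take $D=D_\alpha$, $w\in\mathbb C_*^n$, $\rho=-\log|w^\alpha|$ and $x_j=\log|w_j|+s_j$. The denominator is finite only if $qw=c\alpha$ with $c\in\mathbb C$. Its least value over $b$ is then
$$2|c|\Big(\sum\alpha_j\sinh s_j+\rho-\langle\alpha,s\rangle\Big).$$
This is convex in $s$, so its supremum over the simplex $\{s\geq0,\ \langle\alpha,s\rangle\le\rho\}$ is taken at a vertex. With $a=\min\alpha_j$ we recover the formula of [PZ]:
$$\kappa_{D_\alpha}(w;X)=\frac{|\sum\alpha_jX_j/w_j|}{2a\sinh(\rho/a)}.$$

*Proof of Theorem 4(a).* By linear programming duality, $h_x=+\infty$ outside the closed cone generated by the $\alpha^i$. On this cone $h_x$ is piecewise linear, with boundedly many pieces depending semialgebraically on $(\beta,x)$.

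So either $H_t=+\infty$, which is a semialgebraic condition, or $\partial E$ splits into boundedly many arcs, with semialgebraic endpoints, on each of which the integrand has the form $b_0+\operatorname{Re}\frac{c_0}{\zeta-t}$. For $\zeta=e^{i\theta}$, a primitive of $(\zeta-t)^{-1}$ with respect to $\theta$ is $\frac1{it}\log(1-t\bar\zeta)$, or $i\bar\zeta$ if $t=0$. Thus $H_t$ is expressed by semialgebraic functions, $\log$ and $\arctan$. By Theorem 2, $\kappa_D$ is definable.

In the formula for $\tilde k_D^*$, the only ingredient that is not definable is $e^{Y}$ for unbounded $\operatorname{Im}Y$. For integer exponents Lemma 7 lets us add the restriction $\|\operatorname{Im}Y\|\le C$. ∎

## 4. The irrational case – Proof of Theorem 3

Let $M(z)=\inf\{s>0:(z'/s,z'')\in D\}$. Since $J\subset I$, the domain $D$ is a pseudoconvex Hartogs domain with balanced fibers in the variables $z'$. Therefore $\log M$ is plurisubharmonic wherever $(0,z'')\in D$. We have $M<1$ on $D$ and $M(z)\le C\|z'\|$ near $w$. Hence $M\le g_D(w,\cdot)$.

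Let $U$ be any function from the definition of $g_D(w,\cdot)$. The function $U\circ\exp$ is bounded above on the translates of $L+iL$ in $\Omega+i\mathbb R^n$, so it is constant on them. By Kronecker's theorem, $\exp(iL)$ is dense in $(\partial E)^n$. Upper semicontinuity now shows that $U$ depends only on the moduli of the coordinates on $D\cap\mathbb C_*^n$. So $V(x)=U(e^x)$ is either $\equiv-\infty$ or a finite convex function on $\Omega$.

If $J=\emptyset$, the first case occurs, because $U(w)=-\infty$. Otherwise suppose that $V$ is finite, and let $e_J=\sum_{j\in J}e_j$. Take $x^0\in\Omega$ with $x_j^0=\log|w_j|$ for $j\notin J$. The pole of $U$ gives $V(x^0-se_J)\le-s+O(1)$ as $s\to\infty$. A convex function has the same asymptotic slope on parallel rays. Therefore
$$V(x-se_J)\le V(x)-s<-s\qquad(x\in\Omega,\ s\ge0).$$
This means that $U\le\log M$ off the axes, and hence everywhere. Thus $g_D(w,\cdot)=M$.

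Finally, $M(w+\lambda X)/|\lambda|=M(X',w''+\lambda X'')$. The right side is subharmonic in $\lambda$ near $0$, so its upper limit at $0$ is $M(X',w'')$. ∎

## 5. The Kobayashi distance – Proof of Theorem 4(b)

We magnify $k_G$ at the origin and show that certain shortest paths of the limit problem are spirals with infinitely many corners. This resembles Fuller's phenomenon in optimal control. Indices $l$ are taken modulo $3$, and $\delta,C$ denote positive constants that may change from line to line.

Let $\Omega$ be the logarithmic image of $G$, and write $x=\xi\log\frac32$. The facet $\xi_4=-1$ of $\bar\Omega$ is given by the inequalities
$$\xi_1\le2,\qquad \xi_1+\xi_2+\xi_3\le3,\qquad5\xi_1+3\xi_2+\xi_3\le11$$
and their cyclic permutations. The second inequality defines a triangular face with vertices $(0,1,2)$, $(2,0,1)$, $(1,2,0)$. The third defines one with vertices $(2,0,1)$, $(1,2,0)$, $(2,2,-5)$. So the vertices of the facet are the cyclic permutations of $(0,1,2)$ and of $(2,2,-5)$. Denote the first three by $v^l\in\mathbb R^4$ and put $R^l=e^{v^l}$:
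$$R^1=(1,\tfrac32,\tfrac94,\tfrac23),\qquad R^2=(\tfrac94,1,\tfrac32,\tfrac23),\qquad R^3=(\tfrac32,\tfrac94,1,\tfrac23).$$

Note that $\frac92+(\frac23)^5<\frac{19}4$. Hence, for $q=(1,1,1,q_4)$ with $q_4$ fixed and large, the maximum $S$ of $F(x)=\langle q,e^x\rangle$ over the vertices of $\bar\Omega$ is attained exactly at $v^1,v^2,v^3$.

The set $\bar\Omega$ is the convex hull of its vertices plus $(-\infty,0]^4$. The function $F$ is strictly convex and strictly increasing in each variable. So $F<S$ at all other points of $\bar\Omega$, and $F$ stays away from $S$ at infinity. Also, $F$ has negative derivative along every edge issuing from $v^l$. Consequently
$$F(x)\le S-\delta\min\{1,d\},\qquad d:=\min_l\|x-v^l\|,\quad x\in\Omega.\tag{5}$$
Put $Q_l(z)=\sum_jq_j|z_j|^2/R_j^l$.

**Lemma 8.** *Let $\varphi\in\mathcal O(\bar E,G)$, $z=\varphi(0)$ and $X=\varphi'(0)$. If $\|z\|$ is small enough, then for some $l$*
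$$\operatorname{Re}\langle q,X\rangle\le S-Q_l(z)-\delta\|X-R^l\|^2+C\|z\|^4 ,$$
*with constants independent of $\varphi$.*

*Proof.* Write $X=\xi+zY$ as in (4), and let $v^l$ be the nearest to $x$ of the three vertices. For each inequality $\langle\alpha,\cdot\rangle<\beta$ defining $\Omega$, the Schwarz lemma for a half-plane gives
$$|\langle\alpha,Y\rangle|\le2(\beta-\langle\alpha,x\rangle).$$
The inequalities coming from the polydisc yield $|Y_j|\le C-2\log|z_j|$. So $zY\to0$ uniformly as $z\to0$. Four independent inequalities active at $v^l$ yield $\|Y\|\le Cd$.

If $d\ge1$, then $\operatorname{Re}\langle q,X\rangle\le S-\delta+o(1)$ by (5). This suffices, since $X$ is bounded.

If $d<1$, then $r_j=e^{x_j}-|z_j|^2/R^l_j+O(d\|z\|^2)$ lies between two positive constants. From $|\xi_j|\le r_j$ we get $\operatorname{Re}\xi_j\le r_j-|\xi_j-r_j|^2/(2r_j)$. Together with (5) this gives
$$\operatorname{Re}\langle q,X\rangle\le S-Q_l(z)-\delta d+Cd\|z\|-\delta\|\xi-r\|^2 .$$
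It remains to use $\|X-R^l\|\le\|\xi-r\|+Cd+C\|z\|^2$ and $d^2\le d$. ∎

Let $Z(y)=\sum y_lR^l$ for $y\in\mathbb R^3$. This map is injective. Put $\vartheta=\sqrt{3/2}$, $y^0=(1,\vartheta,\vartheta^2)$ and $z^0=Z(y^0)$, and define
$$W(y)=\liminf_{\varepsilon\to0^+,\ z\to Z(y)}\frac{S\,k_G(\varepsilon z^0,\varepsilon z)-\varepsilon\operatorname{Re}\langle q,z-z^0\rangle}{\varepsilon^3}.$$
A *monotone path* is a Lipschitz path in $\mathbb R^3$ that starts at $y^0$ and has nondecreasing components. Its *cost* is the integral along it of the form $\omega=\sum_lQ_l(Z(y))\,dy_l$.

**Lemma 9.** *(i) If $W(y)<\infty$, then some monotone path ending at $y$ has cost at most $W(y)$.*

*(ii) If a monotone polygonal path with edges parallel to the axes ends at $y$, then $W(y)$ is at most its cost.*

*Proof.* (i) Take a sequence of pairs $(\varepsilon,z)$ realizing the lower limit. Join $\varepsilon z^0$ to $\varepsilon z$ by a chain of discs from $\mathcal O(\bar E,G)$ of total Poincaré length
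$$\varepsilon T_\varepsilon\le k_G(\varepsilon z^0,\varepsilon z)+\varepsilon^4=O(\varepsilon).$$
Following the geodesic segments of these discs with unit speed gives a curve $\gamma$. Its velocity is at each moment the derivative at $0$ of a disc centered at the current point. In particular, $\dot\gamma$ is bounded and $\gamma=O(\varepsilon)$.

Put $\gamma_\varepsilon(\tau)=\gamma(\varepsilon\tau)/\varepsilon$, and let $l(\tau)$ be the least index for which the inequality of Lemma 8 holds. Integrating that inequality we obtain
$$\int_0^{T_\varepsilon}\Big(Q_{l(\tau)}(\gamma_\varepsilon)+\frac\delta{\varepsilon^2}\|\dot\gamma_\varepsilon-R^{l(\tau)}\|^2\Big)d\tau\le W(y)+o(1).$$
Let $y^\varepsilon$ be the monotone path with $\dot y^\varepsilon=e_{l(\tau)}$. The last estimate shows that $\gamma_\varepsilon-Z(y^\varepsilon)\to0$ uniformly, and that the cost of $y^\varepsilon$ is at most $W(y)+o(1)$. A subsequence of the $y^\varepsilon$ converges uniformly, with weak-$*$ convergence of derivatives. The limit is the required path.

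(ii) The polydisc with polyradius $R^l$ lies in $G$. The real solutions $z_j=R_j^l\tanh(s+s_j)$ of the system $\dot z_j=R^l_j-z_j^2/R^l_j$ are unit speed geodesics of this polydisc. Along them $\frac d{ds}\langle q,z\rangle=S-Q_l(z)$.

Start at $\varepsilon z^0$. For each edge $\tau e_l$ of the path in turn, follow the $l$-th system for time $\varepsilon\tau$. The endpoint $\varepsilon z$ satisfies $z\to Z(y)$. The numerator in the definition of $W$ is at most $\int Q_l\,ds=\varepsilon^3(\text{cost}+o(1))$. ∎

*Proof of Theorem 4(b).* Let $|y|=y_1+y_2+y_3$. We have $Z(y)=|y|R^l+\sum_iy_i(R^i-R^l)$ and $\langle q,R^i-R^l\rangle=0$. Hence
$$Q_l(Z(y))=S|y|^2+\sum_{j=1}^3\frac{\big(\sum_iy_i(R^i_j-R^l_j)\big)^2}{R^l_j}=S|y|^2+\tfrac{95}{48}y_{l+1}^2+\tfrac{95}{72}y_{l+2}^2+c_0y_{l+1}y_{l+2},$$
where $c_0$ is independent of $l$ by cyclic symmetry. Completing the square, we find
$$\omega=d\Phi+\tfrac{95}{72}\sum_l(y_{l+2}-\vartheta y_{l+1})^2dy_l,\qquad \Phi=\tfrac S3|y|^3+\big(c_0+\tfrac{95}{36}\vartheta\big)y_1y_2y_3 .\tag{6}$$
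Consider the set
$$\mathcal Z=\{s>0:W(sy^0)\le\Phi(sy^0)-\Phi(y^0)\}.$$
We use the coordinates $\eta_l=\log y_l/\log\vartheta$. The sum in (6) vanishes along a monotone path exactly when, almost everywhere,
$$\dot\eta_l>0\ \Longrightarrow\ \eta_{l+2}-\eta_{l+1}=1.\tag{7}$$
The polygonal path $(0,1,2)\to(3,1,2)\to(3,4,2)\to(3,4,5)$ satisfies (7), and it can be repeated. By Lemma 9(ii), $\vartheta^{3N}\in\mathcal Z$ for all $N\in\mathbb N$.

Conversely, let $s\in\mathcal Z$. By Lemma 9(i) and (6), some monotone path ending at $sy^0$ satisfies (7). The derivative of a Lipschitz function vanishes almost everywhere on a level set. So at almost every time at which $\dot\eta_l>0$ we have $\dot\eta_{l+1}=\dot\eta_{l+2}$. These two derivatives are $0$. Otherwise (7) would make all three cyclic differences equal to $1$, although their sum is $0$.

Thus at almost every time either no coordinate moves, or exactly one moves and the other two differ by $1$. In both cases the median of the three numbers $\operatorname{dist}(\eta_l,\mathbb Z)$ has derivative $0$. This median is a Lipschitz function of time and starts at $0$, so it ends at $0$. At the endpoint it equals $\operatorname{dist}(\log s/\log\vartheta,\mathbb Z)$. Therefore $s\in\vartheta^{\mathbb Z}$.

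So $\mathcal Z$ is infinite and contains no interval. If $k_G^*|_{B\times B}$ were definable in an o-minimal structure, then $W$ and $\mathcal Z$ would be definable after adding $\exp$. This is a contradiction. ∎

## 6. The Green function – Proof of Theorem 4(c)

We pass to a covering and let the resulting poles collide. The link between colliding poles and plane curves of high multiplicity is known from [RT] and [Ni]. The polynomials below are modeled on the case $K=4$ of the negative curves of González Anaya, González and Karu [GGK]. We prove all the properties that we need.

In this section $(x,y)\in\mathbb C^2$. Put $u=xy-1$, $v=x^2-y^2$ and
$$F_0=x,\quad F_1=x^3-y,\quad F_{k+1}=vF_k+u^2F_{k-1},\qquad P_k=F_kF_{k+1}+(-1)^ku^{2k+1}.$$
The polynomials $u$, $v$ and $F_1$ vanish on $\Sigma=\{(\zeta,\zeta^{-1}):\zeta^4=1\}$. Hence $F_k$ and $P_k$ vanish on $\Sigma$ to order at least $k$ and $2k+1$, respectively. The map $(x,y)\mapsto(ix,-iy)$ multiplies $F_k$ by $(-1)^ki$ and preserves $P_k$.

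Induction gives $F_{k+1}F_{k-1}-F_k^2=(-1)^ku^{2k-1}v$. It follows that
$$P_{k-1}P_k=F_k^2F_{k-1}F_{k+1}+(-1)^ku^{2k-1}F_k(u^2F_{k-1}-F_{k+1})-u^{4k}=F_k^4-u^{4k}.\tag{8}$$

**Lemma 10.** *Give $x$ the weight $1$ and $y$ the weight $\theta>0$, and let $k\ge1$.*

- *The part of highest weight of $F_k$ is $x^{2k+1}$ for $\theta<\frac{2k+1}{2k-1}$, and $\pm y^{2k-1}$ for $\theta>\frac{2k+1}{2k-1}$.*
- *The part of highest weight of $P_k$ is $x^{4k+4}$ for $\theta<\frac{k+1}k$, and $\pm y^{4k}$ for $\theta>\frac{k+1}k$.*

*Proof.* If a power of $x$ is the highest part for some $\theta$, it remains so for smaller $\theta$. The same holds for a power of $y$ and larger $\theta$. So it suffices to consider $\theta$ near the thresholds. We use induction, starting from $P_0=x^4-1$ and $F_1$.

Near $\theta=\frac{k+1}k$, the highest parts of $F_k$ and $P_{k-1}$ are $x^{2k+1}$ and $x^{4k}$. The highest part of the right side of (8) is $x^{8k+4}$ below this threshold and $-(xy)^{4k}$ above it. Dividing by $x^{4k}$ gives the claim for $P_k$.

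Near $\theta=\frac{2k+3}{2k+1}$, the highest part of $F_kF_{k+1}=P_k\mp u^{2k+1}$ changes from $x^{4k+4}$ to $\pm(xy)^{2k+1}$. Dividing by $x^{2k+1}$ gives the claim for $F_{k+1}$. ∎

Let
$$\Pi(x,y)=(x^3/y,\ y^2/x^2),\qquad \Pi_t(x,y)=\Pi(e^{-t}x,e^{-\theta t}y),\qquad \Delta_t=\{|x|<e^t,\ |y|<e^{\theta t}\}.$$
For $z=\Pi(x,y)$ we have $z_1^2z_2=x^4$ and $z_1^2z_2^3=y^4$. So $\Pi_t$ is a four-sheeted covering of $G'\cap\mathbb C_*^2$ by $\Delta_t\cap\mathbb C_*^2$. Its deck group is generated by $(x,y)\mapsto(ix,-iy)$, and the fiber over $w_t=\Pi_t(1,1)$ is $\Sigma$.

**Lemma 11.** *Fix $k\ge1$ and $\theta\in\big(\frac{k+1}k,\frac{2k+1}{2k-1}\big)$, and put*
$$\Psi_t=\max\Big\{\frac{\log|F_k|-(2k+1)t}k,\ \frac{\log|P_k|-4k\theta t}{2k+1}\Big\}.$$
*Then $|\log g_{G'}(w_t,\Pi_t(\cdot))-\Psi_t|\le\delta_t$ on $(\Delta_t\cap\mathbb C_*^2)\setminus\Sigma$, where $\delta_t\to0$ as $t\to\infty$.*

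*Proof.* By Lemma 10, the highest parts of $F_k$ and $P_k$ are $x^{2k+1}$ and $\pm y^{4k}$. Hence $\delta_t:=\sup_{\partial\Delta_t}|\Psi_t|\to0$. For the same reason, the monomials $x^iy^j$ with $i<2k+1$ and $j<4k$ span $\mathbb C[x,y]/(F_k,P_k)$. So the sum of all local intersection numbers of $F_k$ and $P_k$ is at most $4k(2k+1)$.

Each of the four points of $\Sigma$ contributes at least $k(2k+1)$. Equality holds only if the two orders are exactly $k$ and $2k+1$ and the tangent cones have no common line [F]. Therefore these conditions hold, and $F_k$, $P_k$ have no other common zeros.

Consequently $\Psi_t=\log\|\cdot-p\|+O(1)$ near each $p\in\Sigma$. Off $\Sigma$ the function $\Psi_t$ is continuous. It is also maximal plurisubharmonic there, being harmonic along the curves on which $F_k^{2k+1}:P_k^k$ is constant.

The function $\Psi_t-\delta_t$ is negative on $\Delta_t$ and invariant under the deck group. It descends to $G'\cap\mathbb C_*^2$ and extends across the axes to a competitor for $\log g_{G'}(w_t,\cdot)$. This gives the lower estimate.

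For the upper estimate, extend $U=\log g_{G'}(w_t,\Pi_t(\cdot))$ plurisubharmonically to $\Delta_t$. For $\varepsilon>0$, the inequality $(1+\varepsilon)U\le\Psi_t+\delta_t$ holds near $\Sigma$ and, in the sense of upper limits, on $\partial\Delta_t$. By maximality it holds on $\Delta_t$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 4(c).* Fix a point $p\in\mathbb C_*^2$ at which no $F_k$ or $P_k$ vanishes. Fix a vector $V$ lying in none of their tangent cones at $(1,1)$, and put $X_t=\Pi_t'(1,1)V$. For $\theta$ as in Lemma 11 we obtain
$$-\lim_{t\to\infty}\frac{\log g_{G'}(w_t,\Pi_t(p))}t=-\lim_{t\to\infty}\frac{\log A_{G'}(w_t;X_t)}t=\min\Big\{\frac{2k+1}k,\frac{4k\theta}{2k+1}\Big\}.$$
The right side has a corner at $\theta=(2k+1)^2/4k^2$, which lies in the interval of Lemma 11. So each of the two limits, as a function of $\theta$, has infinitely many corners. If $g_{G'}$ or $A_{G'}$ were definable in an o-minimal structure, the corresponding limit would be definable after adding $\exp$. This is impossible.

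For $\{|z_1|^4<|z_2|<1\}$ use the same argument with $\Pi(x,y)=(xy,x^4)$. Finally, $g$ and $A$ converge under increasing unions of domains [JP 2]. So a finite formula for $G'\cap(RE)^2$ in which $R$ is a variable would give one for $G'$ as $R\to\infty$. ∎

## 7. Some applications

Pflug and Zwonek also asked for the form of $k_D(0,\cdot)$ on balanced pseudoconvex domains; see [NP] for partial results. The factorization of discs gives a closed answer for the simplest non-convex domain of type (1), written here after a dilation. Put $p=\tanh^{-1}$.

**Proposition 12.** *Let $0<r<1$, $D=\{z\in E^2:|z_1z_2|<r\}$ and $U(s)=\frac{2\sqrt r}{1+r}\,p(s/\sqrt r)$. For $z\in D$ with $a=|z_1|\ge b=|z_2|$ we have*
$$k_D(0,z)=\begin{cases}p(a),& b\le ra,\\ U(s)+p(a)-p(s),& ra<b<r,\\ U(r)+p(ab/r)-p(r),& b\ge r,\end{cases}$$
*where $s\in(0,r)$ is the unique solution of $p(s/r)-p(s)=p(b/r)-p(a)$.*

*Proof.* Let $u$ be the right side, extended symmetrically to $D$. It is continuous. In the middle case $s\le b$, so
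$$\tau:=p(a)-p(s)=p(b/r)-p(s/r)\ge0.$$

*Upper estimate.* The bidiscs $E\times rE$ and $rE\times E$ lie in $D$. At $(s,s)$, $s<r$, they provide the unit velocities $(1-s^2,\,r-s^2/r)$ and $(r-s^2/r,\,1-s^2)$. The mean of these is $(1,1)/U'(s)$. Alternating between them in short steps gives $k_D(0,(s,s))\le U(s)$ for $s\le r$.

In the first case use the bidisc $E\times rE$ alone. In the second, the distance from $(s,s)$ to $(a,b)$ in this bidisc is $\tau$. In the third, go from $(r,r)$ to $(a,r)$ along the disc $\lambda\mapsto(\lambda,r)$, and then to $(a,b)$ along $\lambda\mapsto(a,r\lambda/a)$.

*Lower estimate.* The function $u$ is smooth off a proper real algebraic set. It suffices to prove $|du(\varphi'(0))|\le1$ for $\varphi\in\mathcal O(\bar E,D)$ with $\varphi(0)$ off this set. Indeed, the bound can be integrated along generic small translates of the image of a radius, and these meet the set in finitely many points.

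In the first and third cases the bound is the Schwarz–Pick lemma for $z_1$ and $z_1z_2/r$. In the second case put $\tau_1=p(a)$ and $\tau_2=p(b/r)$. Differentiation gives $du=t_1d\tau_1+t_2d\tau_2$, where
$$t_1+t_2=1,\qquad t_1:t_2=(1-s^2):(r-s^2/r).$$
Let $\ell=-\log r$. Choose $f\in\mathcal O(E)$ with $\operatorname{Re}f=-\log\max\{|\varphi_1|,r\}$ on $\partial E$. Then $0\le\operatorname{Re}f\le\ell$ and $\varphi=(B_1e^{-f},\,rB_2e^f)$ with $|B_j|\le1$. Put $d=\operatorname{Re}f(0)$ and $y=\frac\ell\pi\sin\frac{\pi d}\ell$. The Schwarz lemma for a strip gives $|f'(0)|\le2y$. Applying the Schwarz–Pick lemma to $B_1$ and $B_2$ we get
$$|du(\varphi'(0))|\le\cosh d-\Lambda\sinh d+|\Gamma|\,y,$$
where
$$\Lambda\pm\Gamma=t_1e^{\pm2\tau_1}-t_2e^{\pm2\tau_2}=e^{\pm2\tau}\tanh\tfrac\ell2 .$$
Therefore $\Lambda\sinh d-|\Gamma|y\ge\tanh\frac\ell2\,\sqrt{\sinh^2d-y^2}$. This is at least $\cosh d-1$, because
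$$\sinh^2d-\coth^2\tfrac\ell2\,(\cosh d-1)^2=4\sinh^2\tfrac d2\Big(1-\frac{\sinh^2(d/2)}{\sinh^2(\ell/2)}\Big)\ge d^2\Big(1-\frac{d^2}{\ell^2}\Big)\ge y^2 .$$
The last inequality follows from the product formula for the sine. ∎

**Remark 13.** With irrational exponents, the Carathéodory pseudodistance $c_D^*$ and pseudometric $\gamma_D$ need not have finite formulas either. Let $D=D_{(1,1)}\cap D_{(1,\sqrt2)}$. The nonconstant monomials bounded on $D$ are the $z^\nu$ with $0<\nu_1\le\nu_2\le\sqrt2\,\nu_1$, and each has supremum norm $1$. For $s>\sqrt2$ put $w=(e^{-ts},e^t)$. By Cauchy's estimates,
$$\max_\nu w^\nu\le c_D^*(0,w)\le\sum_\nu w^\nu,\qquad \max_\nu w^\nu\le\gamma_D(w;w)\le\sum_\nu(\nu_1+\nu_2)w^\nu .$$
So $-t^{-1}\log c_D^*(0,w)$ and $-t^{-1}\log\gamma_D(w;w)$ both tend to $\min_\nu(s\nu_1-\nu_2)$ as $t\to\infty$. This minimum is locally a finite one. It tends to $0$ as $s\downarrow\sqrt2$, although each of its terms is positive at $s=\sqrt2$. Hence it has infinitely many corners.

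## 8. Open problems

Theorem 4(c) concerns the Green function on a whole domain, or on a family of domains of type (1). We do not know whether it has a finite formula on compact subsets of a single bounded domain of that type. We have also not decided whether finite formulas exist for $c_D^*$ and $\gamma_D$ when the exponents are integers, or for $k_D$ in dimension two.

## References

[DMM] L. van den Dries, A. Macintyre, D. Marker, *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. 140 (1994), 183–205.

[Dr] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge Univ. Press, 1998.

[F] W. Fulton, *Algebraic Curves*, Benjamin, 1969.

[GGK] J. González Anaya, J. L. González, K. Karu, *Curves generating extremal rays in blowups of weighted projective planes*, arXiv:2002.07123.

[JP 1] M. Jarnicki, P. Pflug, *First Steps in Several Complex Variables: Reinhardt Domains*, EMS, 2008.

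[JP 2] M. Jarnicki, P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, 2nd ed., de Gruyter, 2013.

[JP 3] M. Jarnicki, P. Pflug, *A remark on the Sibony function*, arXiv:1801.01026.

[Ni] S. Nivoche, *Transcendental versions in $\mathbb C^n$ of the Nagata conjecture*, arXiv:1906.08518.

[NP] N. Nikolov, P. Pflug, *Remarks on Lempert functions of balanced domains*, arXiv:0801.2895.

[PZ] P. Pflug, W. Zwonek, *Effective formulas for invariant functions – case of elementary Reinhardt domains*, Ann. Polon. Math. 69 (1998), 175–196.

[RT] A. Rashkovskii, P. J. Thomas, *Powers of ideals and convergence of Green functions with colliding poles*, arXiv:1208.2824.

[S] P. Speissegger, *The Pfaffian closure of an o-minimal structure*, J. Reine Angew. Math. 508 (1999), 189–211.

[Za] S. Zając, *Complex geodesics in convex tube domains II*, arXiv:1406.0549.

[Zw] W. Zwonek, *Completeness, Reinhardt domains and the method of complex geodesics in the theory of invariant functions*, Dissertationes Math. 388 (2000).
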